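\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\uth}{{\underline{\vartheta}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\title{\sc A Short Proof of the Far-Field Profiles\\ of Navier--Stokes Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandolese and Vigneron found the behavior as $|x|\to\infty$ of the velocity
and the pressure of Navier--Stokes flows in $\R^d$ whose data decay like
$|x|^{-\vartheta}$, $\vartheta>\frac{d+1}{2}$. We derive both profiles from one
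application of the mean value inequality. The proof needs no expansion of the
Oseen kernel, no decomposition of the non-linearity and no decay estimate for
derivatives of the solution. It also gives more: the pressure profile holds
without any assumption on the derivatives of the datum, and its remainder is
$O(|x|^{-d-1})$ for every admissible $\vartheta$.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous d\'eduisons de l'in\'egalit\'e des accroissements finis les profils \`a
l'infini de la vitesse et de la pression obtenus par Brandolese et Vigneron.
Pour la pression, l'hypoth\`ese sur les d\'eriv\'ees de la donn\'ee devient
inutile et le reste est toujours en $O(|x|^{-d-1})$.
\end{abstract}

\begin{flushleft}
Far-field asymptotics. Mild solutions. Pressure. Energy matrix.
\end{flushleft}

%---------------------------------------------------------------------------
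\section{Introduction}

The velocity $u$ and the pressure $p$ of a viscous incompressible fluid filling
$\R^d$, $d\ge2$, evolve from a solenoidal datum $a$ according to
\begin{equation}\label{NS}\tag{NS}
\begin{cases}
\partial_t u-\Delta u+\dv(u\otimes u)+\nabla p=0,\\
\dv u=0,\\
u(\cdot,0)=a.
\end{cases}
\end{equation}
However well localized $a$ may be, the velocity at positive times generically
decays no faster than $|x|^{-d-1}$ (see \cite{DS94,BM02}). L.~Brandolese and
F.~Vigneron \cite{BV07} identified the term responsible for this: it is an
explicit potential field, whose coefficients are the integrals of the products
$u_hu_k$. They also found the corresponding profile of the pressure. The purpose
of this paper is to give a short proof of their theorem.

The original proof has two parts. For the velocity, the kernel of the Duhamel
term is expanded by means of incomplete gamma functions, and $u\otimes u$ is
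split, following M.~Schonbek \cite{Sch91}, into a gaussian and a function of
mean zero. For the pressure, three fixed point arguments give weighted bounds on
$\nabla u$, $\nabla^2u$ and $\partial_tu$. The velocity profile is then inserted
in \eqref{NS}, its remainder is differentiated, and $p$ is recovered from its
gradient.

The kernel expansion was developed further in \cite{Bra09}. H.-O.~Bae and
Brandolese \cite{BB09} used it, with the gaussian splitting, to treat external
forces. Expansions of higher order were obtained by I.~Kukavica and E.~Reis
\cite{KR11} through the vorticity, and by R.~McOwen and P.~Topalov
\cite{MT24,Top24} through well-posedness in weighted Sobolev and asymptotic
spaces. Recently W.~Chen, Z.~Qian and S.~Xi \cite{CQX26} found $d$ explicit terms
of the velocity for well localized data. They avoid the gaussian splitting, but
have to analyze a principal value integral region by region, using weighted
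bounds on $\nabla u$. Here we keep to the leading term and to the full class of
data of \cite{BV07}, for which none of these tools turns out to be necessary.

\subsection*{Notations}
\begin{enumerate}
\item $L^\infty_\vartheta$ is normed by
$\|v\|_{L^\infty_\vartheta}=\|(1+|\cdot|)^\vartheta v\|_\infty$, and
$\uth=\min\{\vartheta,d+1\}$.
\item $g_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$ is the kernel of $e^{t\Delta}$, and
$\PP=\mathrm{Id}+\nabla(-\Delta)^{-1}\dv$ is the Leray projector.
\item For matrices, $(\dv f)_h=\sum_k\partial_kf_{h,k}$ and
$Q:M=\sum_{h,k}Q_{h,k}M_{h,k}$.
\item $[v]=\sup_{x\ne y}|v(x)-v(y)|\,|x-y|^{-1/2}$ is the H\"older seminorm of
order $\frac12$.
\end{enumerate}

The solutions under study are the mild ones, that is, solutions of
\begin{equation}\label{IE}
u(t)=e^{t\Delta}a-\int_0^te^{(t-s)\Delta}\,\PP\dv(u\otimes u)(s)\,ds.
\end{equation}
As in \cite{BV07}, they are supplied by the classical existence theorem
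(see \cite[Chapter~25]{Lem02} and \cite{Vig05}).

\begin{theorem}\label{existence}
Let $\vartheta\ge0$ and let $a\in L^\infty_\vartheta$ be divergence-free. For some
$T\ge c_d\min\{1,\|a\|_\infty^{-2}\}$, with $c_d>0$, equation \eqref{IE} has a
unique bounded solution on $\R^d\times[0,T]$. It is smooth for $t>0$, and
\begin{equation}\label{A}
A=\sup_{0\le t\le T}\|u(t)\|_{L^\infty_\uth}<\infty.
\end{equation}
\end{theorem}

This statement only fixes the setting. Our proof applies to any solution
satisfying \eqref{IE} and \eqref{A} on a bounded time interval, and quotes no
other result.

\subsection*{Far field of local solutions}
Set
\[
\E(t)=\int_{\R^d}(u\otimes u)(y,t)\,dy,\qquad K(t)=\int_0^t\E(s)\,ds,
\]
and, with $\gamma_d=\pi^{-d/2}\,\Gamma(\frac{d+2}{2})$,
\[
Q_{h,k}(x)=\gamma_d\Bigl(\frac{\delta_{h,k}}{d\,|x|^d}-\frac{x_hx_k}{|x|^{d+2}}\Bigr),
\qquad \Pi(x,t)=Q(x):K(t).
\]
We prove the theorem of Brandolese and Vigneron in the following form.

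\begin{theorem}\label{main}
Let $\vartheta>\frac{d+1}{2}$, and let $a$ and $u$ be as in
Theorem~\ref{existence}. There is a constant $C$ such that, for all $|x|\ge1$ and
$0<t\le T$,
\begin{align}
\bigl|u(x,t)-e^{t\Delta}a(x)-\nabla\Pi(x,t)\bigr|
&\le C\,t\,|x|^{-d-2}+C\sqrt t\,|x|^{-2\uth},\label{velocity}\\
\bigl|p(x,t)-p_0+Q(x):\E(t)\bigr|
&\le C\,t^{-1/4}\,|x|^{-d-1}.\label{pressure}
\end{align}
Here $p_0$ is the additive constant which \eqref{NS} leaves free at each time.
If $\nabla a\in L^\infty$, then \eqref{pressure} holds without the factor
$t^{-1/4}$.
\end{theorem}

\begin{remark}
This contains Theorem~1.2 of \cite{BV07}. There the remainder of the velocity is
$O(|x|^{-\min\{2\vartheta,d+2\}})$, which follows from \eqref{velocity} because
$\min\{2\uth,d+2\}=\min\{2\vartheta,d+2\}$. The remainder of the pressure is
$O(|x|^{-\min\{2\vartheta-1,d+1\}})$, under the additional assumption
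$\nabla a,\nabla^2a\in L^\infty_\vartheta$. Under that assumption
Theorem~\ref{main} gives $O(|x|^{-d-1})$ uniformly on $(0,T]$, which is strictly
better when $\vartheta<\frac{d+2}{2}$.
\end{remark}

\begin{remark}
The translation argument of \cite[Remark~1.4]{BV07} shows that the exponent in
\eqref{pressure} is optimal. Translating the flow by $x_0$ preserves $\E$, while
\[
Q(x-x_0):\E-Q(x):\E=-x_0\cdot\nabla\bigl(Q(x):\E\bigr)+O(|x|^{-d-2}).
\]
Unless $Q:\E(t)\equiv0$, the remainder cannot be $o(|x|^{-d-1})$ for all
translates.
\end{remark}

\subsection*{Large times}
The same two lemmas give the companion result for global solutions,
\cite[Theorem~1.7]{BV07}.

\begin{theorem}\label{global}
Let $\vartheta>\frac{d+1}{2}$ and let $u$ be a global solution of \eqref{IE} such
that
\begin{equation}\label{decay}
|u(x,t)|\le C_0\,(1+|x|+\sqrt t)^{-\uth}.
\end{equation}
Then $u=e^{t\Delta}a+\nabla\Pi+S+\mathcal R$ for $x\ne0$ and $t>0$, where
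\begin{equation}\label{boundS}
|S(x,t)|\le C\,|x|^{-d-1}e^{-|x|^2/(8t)}\int_0^t\|u(s)\|_2^2\,ds
\end{equation}
and, for $t\ge1$, $0\le\alpha\le\min\{1,\vartheta-\frac{d+1}{2}\}$ and $\epsilon>0$,
\begin{equation}\label{boundR}
|\mathcal R(x,t)|\le |x|^{-d-1-\alpha}\times
\begin{cases}
C\,t^{\frac{\alpha-1}{2}}&\text{if }\vartheta>\frac{d+3}{2},\\[2pt]
C_\epsilon\,t^{\frac{d+2+\alpha}{2}-\vartheta+\epsilon}
&\text{if }\vartheta\le\frac{d+3}{2}.
\end{cases}
\end{equation}
\end{theorem}

In \cite{BV07}, assumption \eqref{decay} is written as an equivalent family of
product bounds, and $S$ is written as $|x|^{-d-1}E(x/\sqrt{t+1};t)$.

\subsection*{The method}
The velocity is built from $e^{\tau\Delta}\PP\dv(u\otimes u)$, and the smoothed
pressure $e^{\tau\Delta}(p-p_0)$ is an expression of the same kind. In both
cases the kernel is the integral over $(\tau,\infty)$ of derivatives of the heat
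kernel. This makes its bounds immediate, and the profile is its value at
$\tau=0$. In the convolution with $u\otimes u$ we freeze the kernel at the point
$x$. Outside one ball, the mean value inequality controls the error. Inside the
ball, $u\otimes u$ is small.

For the velocity it only remains to integrate in $\tau$. For the pressure the
smoothing has to be removed, and this is where most of the work is saved. The
estimate deteriorates only logarithmically as $\tau\to0$, so $\tau$ can be taken
to be a large negative power of $|x|$. At that scale a H\"older bound
\emph{without any weight} makes the smoothing error negligible.

The separate ingredients are classical. Integrals of the heat kernel represent
the non-local part of the Oseen kernel in \cite{FM01,BV07,Bra09}. That the whole
kernel is such an integral amounts to the known formula for its time derivative,
used for instance in \cite[Section~2]{Drift26}. Freezing the kernel is the usual
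multipole argument. Its closest versions are in \cite[Section~2.3]{BV07},
\cite[Section~4]{Bra09} and \cite{BB09}, and Lemma~\ref{freeze} is a reduction of
those three- and four-term estimates. Trading a logarithm against a higher norm
is familiar from Beale, Kato and Majda \cite{BKM84}. Thus our velocity argument
is a shortening of the known one. We have not found the pressure argument, or
estimate \eqref{pressure} for this class of data, in the literature.

\subsection*{Structure of the article}
Sections~\ref{kernels}--\ref{local} contain the whole proof of
Theorem~\ref{main}. Theorem~\ref{global} is proved in Section~\ref{large}.
In Section~\ref{application} we recover the two-sided pointwise bounds of
\cite{BV07}, in a somewhat larger region.

%---------------------------------------------------------------------------
\section{Proof of the main results}

Consider the differential operators, of orders two and three,
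\[
D_2=\dv\dv,\qquad D_3=\nabla\dv\dv-\Delta\dv,
\]
acting on matrix fields. By the definition of $\PP$,
\begin{equation}\label{Pdiv}
\PP\dv=\dv+\nabla(-\Delta)^{-1}D_2=(-\Delta)^{-1}D_3 .
\end{equation}
For $\tau\ge0$ and $(x,\tau)\ne(0,0)$, define two linear maps on constant
matrices $M$ by
\begin{equation}\label{defG}
P(x,\tau)M=\int_\tau^\infty D_2(g_\sigma M)(x)\,d\sigma,\qquad
F(x,\tau)M=\int_\tau^\infty D_3(g_\sigma M)(x)\,d\sigma .
\end{equation}
Since $\int_\tau^\infty e^{-\sigma|\xi|^2}d\sigma=|\xi|^{-2}e^{-\tau|\xi|^2}$, the
functions $P(\tau)=P(\cdot,\tau)$ and $F(\tau)=F(\cdot,\tau)$ are, for $\tau>0$,
the convolution kernels of $e^{\tau\Delta}(-\Delta)^{-1}D_2$ and of
$e^{\tau\Delta}\PP\dv$. We treat them together:
\[
(G,n)\quad\text{stands for either}\quad(P,d)\quad\text{or}\quad(F,d+1).
\]

\subsection{Elementary properties of the kernels}\label{kernels}

\begin{lemma}\label{kernel}
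With $C$ depending only on $d$,
\begin{equation}\label{size}
|G(x,\tau)|\le C(|x|+\sqrt\tau)^{-n},\qquad
|\nabla G(x,\tau)|\le C(|x|+\sqrt\tau)^{-n-1}.
\end{equation}
Moreover, for $x\ne0$,
\begin{gather}
|G(x,\tau)-G(x,0)|\le C\,\tau\,|x|^{-n-2},\label{time}\\
P(x,0)M=-Q(x):M,\qquad F(x,0)M=-\nabla\bigl(Q(x):M\bigr).\label{value}
\end{gather}
\end{lemma}

\begin{proof}
By scaling from the case $\sigma=1$,
\begin{equation}\label{gauss}
|\nabla^mg_\sigma(x)|\le C_m\,(|x|^2+\sigma)^{-(d+m)/2}\,e^{-|x|^2/(8\sigma)} .
\end{equation}
Drop the exponential. Integration over $(\tau,\infty)$ gives \eqref{size} and
justifies differentiation under the integral sign. Integration over $(0,\tau)$
gives \eqref{time}. Next, the substitution $\lambda=|x|^2/(4\sigma)$ yields
\[
\int_0^\infty\partial_kg_\sigma(x)\,d\sigma
=-\frac{x_k}{2\pi^{d/2}|x|^d}\int_0^\infty\lambda^{\frac d2-1}e^{-\lambda}\,d\lambda
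=-\frac{\gamma_d}{d}\,\frac{x_k}{|x|^d}.
\]
Differentiating, $\int_0^\infty\partial_h\partial_kg_\sigma\,d\sigma=-Q_{h,k}$.
As $\Tr Q=0$, the term $\Delta\dv$ contributes nothing to $F(x,0)$, and
\eqref{value} follows.
\end{proof}

\subsection{Freezing the kernel}

\begin{lemma}\label{freeze}
Let $f$ be a bounded matrix field with $\int(1+|y|)|f(y)|\,dy<\infty$. For
$x\ne0$ and $\tau>0$,
\[
\Bigl|\bigl(G(\tau)*f\bigr)(x)-G(x,\tau)\!\int\! f\Bigr|
\le\frac{C}{(|x|+\sqrt\tau)^{n+1}}\int|y|\,|f(y)|\,dy
+C\,\ell_n\sup_{|y|\ge|x|/2}|f(y)|,
\]
where $\ell_{d+1}=\tau^{-1/2}$, $\ell_d=\log(1+|x|/\sqrt\tau)$, and $C$ depends
only on $d$.
\end{lemma}

\begin{proof}
We have to estimate $\int\bigl(G(x-y,\tau)-G(x,\tau)\bigr)f(y)\,dy$.

If $|x-y|\ge|x|/2$, join $x$ to $x-y$ by a segment, and replace any chord that it
cuts in the ball $\{|z|<|x|/2\}$ by a shortest arc on the boundary sphere. This
path avoids the ball and has length at most $\frac\pi2|y|$. By \eqref{size},
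\[
|G(x-y,\tau)-G(x,\tau)|\le C\,|y|\,(|x|+\sqrt\tau)^{-n-1},
\]
which gives the first term.

If $|x-y|<|x|/2$, then $|y|\ge|x|/2$, and both values of $G$ are bounded by
$C(|x-y|+\sqrt\tau)^{-n}$. The integral of this bound over such $y$ is at most
$C\int_0^{|x|}(r+\sqrt\tau)^{d-1-n}\,dr\le C\ell_n$, which gives the second term.
\end{proof}

\subsection{Local solutions. Proof of Theorem~\ref{main}}\label{local}

Constants may now depend on $d$, $\vartheta$, $T$ and $A$. Let $f=u\otimes u$, so
that $|f(y,s)|\le A^2(1+|y|)^{-2\uth}$. Since $2\uth>d+1$, the integral
$\int(1+|y|)|f(y,s)|\,dy$ is bounded on $[0,T]$. Hence Lemma~\ref{freeze} and
\eqref{time} give, for $|x|\ge1$, $0<s\le T$ and $0<\tau\le T+1$,
\begin{equation}\label{key}
\bigl|\bigl(G(\tau)*f(s)\bigr)(x)-G(x,0)\,\E(s)\bigr|
\le C\,|x|^{-n-1}+C\,\ell_n\,|x|^{-2\uth}.
\end{equation}

\paragraph{The velocity.}
By \eqref{IE} and \eqref{value},
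\begin{equation}\label{remainder}
u(x,t)-e^{t\Delta}a(x)-\nabla\Pi(x,t)
=-\int_0^t\Bigl(\bigl(F(t-s)*f(s)\bigr)(x)-F(x,0)\,\E(s)\Bigr)ds.
\end{equation}
By \eqref{key} the integrand is bounded by
$C|x|^{-d-2}+C(t-s)^{-1/2}|x|^{-2\uth}$. This proves \eqref{velocity}.

\paragraph{The pressure.}
Let $q=(-\Delta)^{-1}D_2f$, defined in $L^2$ by a bounded Fourier multiplier. By
\eqref{IE} and \eqref{Pdiv} we have $\partial_tu-\Delta u+\dv f+\nabla q=0$, so
$p=p_0+q$. Fix $t\in(0,T]$.

We first bound $[f(t)]$. By \eqref{size}, $\|F(\tau)\|_1\le C\tau^{-1/2}$ and
$\|\nabla F(\tau)\|_1\le C\tau^{-1}$. We apply the elementary inequality
$[v]^2\le2\|v\|_\infty\|\nabla v\|_\infty$ to $e^{t\Delta}a$ and to the integrand
of \eqref{IE}, and obtain
\begin{equation}\label{holder}
[f(t)]\le2A\,[u(t)]\le C\,[e^{t\Delta}a]+C\int_0^t(t-s)^{-3/4}\,ds\le C\,t^{-1/4}.
\end{equation}
If $\nabla a\in L^\infty$, then $[e^{t\Delta}a]\le[a]<\infty$, and $[f(t)]$ is
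bounded on $(0,T]$.

Since $\nabla^2g_\sigma$ has mean zero,
\[
\|D_2(g_\sigma*f(t))\|_\infty
\le C\,[f(t)]\int|\nabla^2g_\sigma(z)|\,|z|^{1/2}\,dz
\le C\,[f(t)]\,\sigma^{-3/4}.
\]
By \eqref{defG}, the integral of $D_2(g_\sigma*f(t))$ over
$\epsilon<\sigma<\tau$ is $(P(\epsilon)-P(\tau))*f(t)$. Thus
$P(\epsilon)*f(t)=e^{\epsilon\Delta}q(t)$ converges uniformly as $\epsilon\to0$.
Its limit is $q(t)$, and
\[
\|q(t)-P(\tau)*f(t)\|_\infty\le C\,[f(t)]\,\tau^{1/4}.
\]
Combining this with \eqref{key} and \eqref{value}, we get for $|x|\ge1$ and every
$0<\tau\le1$
\[
|q(x,t)+Q(x):\E(t)|
\le C\,[f(t)]\,\tau^{1/4}+C\,|x|^{-d-1}
+C\,|x|^{-2\uth}\log\bigl(1+|x|/\sqrt\tau\bigr).
\]
Choose $\tau=|x|^{-4(d+1)}$. As $2\uth>d+1$, the right-hand side is at most
$C(1+[f(t)])\,|x|^{-d-1}$. The two bounds on $[f(t)]$ now give \eqref{pressure}
and the last assertion of the theorem.
\qed

\subsection{Global solutions. Proof of Theorem~\ref{global}}\label{large}

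Write the right-hand side of \eqref{remainder} as $S+\mathcal R$, with
\begin{align*}
S(x,t)&=\int_0^t\bigl(F(x,0)-F(x,t-s)\bigr)\E(s)\,ds,\\
\mathcal R(x,t)&=-\int_0^t\Bigl(\bigl(F(t-s)*f(s)\bigr)(x)-F(x,t-s)\,\E(s)\Bigr)ds .
\end{align*}
Keeping the exponential in \eqref{gauss}, we find
$|F(x,0)-F(x,\tau)|\le C|x|^{-d-1}e^{-|x|^2/(8t)}$ for $\tau\le t$. This proves
\eqref{boundS}.

Let $\mu=\uth-\frac{d+1}{2}>0$, and note that $\alpha\le\min\{1,2\mu\}$. By
\eqref{decay}, $|f(y,s)|\le C(|y|+\sqrt{1+s})^{-d-1-2\mu}$, whence
\[
\int|y|\,|f(y,s)|\,dy\le C(1+s)^{-\mu},\qquad
\sup_{|y|\ge|x|/2}|f(y,s)|\le C\,|x|^{-d-1-\alpha}(1+s)^{\frac\alpha2-\mu}.
\]
Also $(|x|+\sqrt\tau)^{-d-2}\le|x|^{-d-1-\alpha}\tau^{(\alpha-1)/2}$. For $t\ge1$
both $t-s$ and $1+s$ are at most $2t$, so Lemma~\ref{freeze} gives
\[
|\mathcal R(x,t)|\le C\,|x|^{-d-1-\alpha}\,t^{\alpha/2}
\int_0^t(t-s)^{-1/2}(1+s)^{-\mu}\,ds .
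\]
Splitting at $s=t/2$ shows that the integral is $O(t^{-1/2})$ if $\mu>1$, and
$O(t^{\frac12-\mu+\epsilon})$ if $\mu\le1$. Since $d+1>\frac{d+3}{2}$, the first
case is exactly $\vartheta>\frac{d+3}{2}$, and in the second
$\frac12-\mu=\frac{d+2}{2}-\vartheta$. This proves \eqref{boundR}.
\qed

%---------------------------------------------------------------------------
\section{Application: instantaneous spreading}\label{application}

The bounds below are those of \cite[Theorem~3.1]{BV07}, where the radius
$\kappa_t$ involves $t^{-1/2}$ in place of $t^{-1/(2d+2)}$. The gain comes from
keeping the two terms of \eqref{velocity} apart.

\begin{corollary}
In Theorem~\ref{main}, let $\vartheta>d+1$ and put
$\kappa_t=\max\{1,\,t^{-1/(2d+2)},\,t^{-1/(\vartheta-d-1)}\}$.
\begin{enumerate}
\item For $0<t\le T$ and $|x|\ge\kappa_t$, we have $|u(x,t)|\le C\,t\,|x|^{-d-1}$.
\item Assume that $\E(0)$ is not a multiple of the identity, and let
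$1\le j\le d$. There is a closed null set $\Sigma_j\subset\Sph$ with the following
property. For every compact $\Omega\subset\Sph\setminus\Sigma_j$ there are
$c,L,t_0>0$ such that
\[
|u_j(x,t)|\ge c\,t\,|x|^{-d-1}\qquad
\text{if}\quad 0<t\le t_0,\quad |x|\ge L\kappa_t,\quad x/|x|\in\Omega .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $V=\nabla(Q:\E(0))$. The inequality $1+|x|\le(1+|y|)(1+|x-y|)$ gives
$|e^{t\Delta}a(x)|\le C|x|^{-\vartheta}$ on $(0,T]$. Hence \eqref{velocity}
implies, for $L\ge1$ and $|x|\ge L\kappa_t$,
\begin{equation}\label{limit}
\Bigl|\frac{|x|^{d+1}}{t}\,u(x,t)-V\Bigl(\frac{x}{|x|}\Bigr)\Bigr|
\le C\Bigl(\Bigl|\frac{K(t)}{t}-\E(0)\Bigr|+L^{-1}+L^{d+1-\vartheta}\Bigr).
\end{equation}
Taking $L=1$ proves the first assertion.

Let $\Sigma_j$ be the zero set of $V_j$ on $\Sph$. Suppose that $V_j\equiv0$. Then
$Q:\E(0)$ is constant on each line in the $j$-th direction that misses the
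origin. It tends to zero at infinity, so it vanishes identically (compare
\cite{CQX26}). This means $x\cdot\E(0)x=\frac1d|x|^2\Tr\E(0)$ for all $x$, so
the symmetric matrix $\E(0)$ is scalar, contrary to the assumption. Therefore
$|x|^{d+4}V_j$ is a non-zero homogeneous cubic polynomial, and $\Sigma_j$ is a
closed null set.

Finally, \eqref{IE} and $\|F(\tau)\|_1\le C\tau^{-1/2}$ show that $u(t)\to a$ in
$L^2$, so $K(t)/t\to\E(0)$ as $t\to0$. For $t_0$ small and $L$ large, the
right-hand side of \eqref{limit} is thus less than $\frac12\min_\Omega|V_j|$.
\end{proof}

\subsection*{Conclusions}
Both profiles are instances of the single estimate \eqref{key}. The condition
$\vartheta>\frac{d+1}{2}$ gives $u\otimes u$ a finite first moment, and its
strictness absorbs the logarithm in the pressure. The only regularity used is
the unweighted bound \eqref{holder}, which every bounded mild solution
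satisfies. This is why the derivatives of the datum need not be localized.

\end{document}
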